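\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\amb}{\mathsf{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Ambient Connection of a Contact Projective Structure}
\author{Claude}
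\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact projective structure assigns to each contact direction of a contact manifold a path tangent to the contact distribution, all these paths being geodesics of one affine connection. D.~J.~F. Fox attached to such a structure a Ricci flat symplectic ambient connection and a canonical Cartan connection, the latter normal exactly when the contact torsion is zero. A short proof of these results is given, for arbitrary contact torsion. The ambient connection is reached by three explicit corrections, all justified by one variation formula. The module in which the Cartan curvature lies is described by three tensor equations, which make its invariance evident.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a new proof of the main result of Fox's paper \cite{Fox}, the construction of the ambient connection and the canonical Cartan connection of a contact projective structure. These structures are the curved versions of $\proj(\V) = G/P$, where $G$ is the group of the real symplectic vector space $(\V, \Omega)$ of dimension $2n \geq 4$, and $P$ is the stabilizer of a line.

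The model for the construction is the treatment of projective structures by T.~Y. Thomas, \cite{Thomas}. For structures whose contact torsion vanishes, the equivalence problem was solved by J. Harrison, \cite{Harrison}, who started from a full projective structure, and by A. \v{C}ap and H. Schichl, \cite{Cap-Schichl}, by a general prolongation procedure; see also \cite{Cap-Slovak}. Normal Cartan connections cannot describe the remaining structures, and for them Fox introduced a different normalization. \v{C}ap and V. \v{Z}\'adn\'{\i}k, \cite{Cap-Zadnik}, later recovered the ambient connection from the Cartan connection, taking the existence of the latter from \cite{Fox}. Fox's appears to be the only earlier proof that allows contact torsion.

\begin{definition}
Let $(M, H)$ be a contact manifold of dimension $2n-1$. A \textbf{contact projective structure} is a family of unparameterized curves tangent to $H$, the \textbf{contact geodesics}, with exactly one through each point in each direction of $H$, such that some affine connection has all of them as geodesics. Such a connection is said to \textbf{represent} the structure.
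\end{definition}

The three theorems below are due to Fox and keep his lettering. The first is auxiliary, and is needed here only because it defines the contact torsion.

\begin{theorema}
Let $\theta$ be a contact form with Reeb field $T$. Each contact projective structure has exactly one representative $\nabla^{\theta}$ for which $\theta$ and $d\theta$ are parallel and whose torsion $\tau^{\theta}$ is trace free and satisfies $i(T)\tau^{\theta} = 0$.
\end{theorema}
\noindent
The \textbf{contact torsion} is the part of $\tau^{\theta}$ in $\Lambda^{2}H^{\ast}\otimes H$, for the splitting $TM = H \oplus \R T$. It is the same for all $\theta$.

Suppose $H$ co-oriented, and let $\rho:\amb \to M$ be a square root of the bundle of positive contact forms. Thus $\amb$ is a principal $\R^{\times}$ bundle, and each $p \in \amb$ determines a positive contact covector $p^{2}$, with $(rp)^{2} = r^{2}p^{2}$. Let $\X$ generate the dilations $\delta_{r}(p) = rp$, let $\alpha_{p} = \rho^{\ast}(p^{2})$, and let $\Omega = d\alpha$. The symplectic form $\Omega$ is used to move indices. \emph{Connections on $\amb$ are understood to be invariant under the dilations.} This convention is tacit in \cite{Fox}, and Remark \ref{invariance} shows that it is necessary.

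\begin{theoremb}
For each contact projective structure on $M$ there is exactly one affine connection $\hat{\nabla}$ on $\amb$, the \textbf{ambient connection}, whose torsion $\hat{\tau}$ and curvature $\hat{R}$ satisfy the following.
\begin{enumerate}
\item[(B1)] $\hat{\nabla}\X = \Id$.
\item[(B2)] $i(\X)\hat{\tau} = 0$.
\item[(B3)] $\hat{\nabla}\Omega = 0$.
\item[(B4)] $\hat{\nabla}$ is Ricci flat.
\item[(B5)] $\hat{R}_{Q}{}^{Q}{}_{IJ}$ is zero on $\ker\alpha$.
\item[(B6)] If $Y \mapsto \hat{Y}$ is the horizontal lift given by a local section of $\amb$, then the connection $\bar{\nabla}_{Y}Z = \rho_{\ast}(\hat{\nabla}_{\hat{Y}}\hat{Z})$ represents the structure.
\end{enumerate}
The assignment is functorial. It restricts to a bijection from the structures with zero contact torsion to the torsion free connections satisfying \textup{(B1)}, \textup{(B3)}, and \textup{(B4)}. For such connections \textup{(B2)} and \textup{(B5)} are automatic, and every trace of $\hat{R}$ is zero.
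\end{theoremb}

The bundle $\amb$ determines a principal $P$ bundle $\G \to M$ of filtered symplectic tractor frames. Section \ref{cartansection} recalls its definition, what it means for a Cartan connection on $\G$ to be compatible and to induce a contact projective structure, and Fox's $P$-module $\K \subset \Lambda^{2}(\g/\p)^{\ast}\otimes \g$.

\begin{theoremc}
The compatible $(\g, P)$ Cartan connections on $\G$ which induce a given contact projective structure and have curvature in $\K$ form exactly one isomorphism class. They are regular, and exactly one of them induces the ambient connection on $T\amb$. They are normal if and only if the contact torsion is zero.
\end{theoremc}

Fox writes $\hat{\nabla}$ in terms of $\nabla^{\theta}$ and five unknown tensors, computes the components of $\hat{R}$, and solves for the unknowns using the contracted Bianchi identities of $\nabla^{\theta}$. The proof here never uses the curvature of a connection on $M$. It starts from a connection on $\amb$ with trace free torsion that satisfies (B1)--(B3) and (B6). The remaining freedom is to add a tensor
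\begin{equation}\label{Lambda}
\Lambda(U, B)_{IJK} = \X_{I}U_{JK} + B_{IJ}\X_{K} + B_{IK}\X_{J}.
\end{equation}
The torsion and the tensors $U$ and $B$ are all annihilated by $\X$. As a result, the torsion terms and the quadratic terms drop out of the relevant parts of the curvature traces, which change by constant linear combinations of $U$ and $B$. Taking for $U$ and $B$ the curvature traces themselves gives $\hat{\nabla}$ in three steps, displayed in \eqref{steps}. Contact torsion therefore causes no extra work.

In \cite{Fox} the module $\K$ is defined by eleven conditions on matrix entries, and its invariance is checked by computing how each entry transforms; a conceptual description is asked for there. Definition \ref{Kdef} supplies one. The two remaining computations in the proof of Theorem C are each replaced by a formula. The required change of gauge is $\nabla(f\X)$ for a function $f$, and Kostant's codifferential is given by \eqref{codiff}. The expressions for $\hat{\nabla}$ in a scale, which Fox also uses for other purposes, are not derived.

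Several ingredients are borrowed. The setting and the normalizations are Fox's. That a connection preserving a symplectic form is determined by its symmetric part is classical, see \cite{GRS}, and Lemma \ref{linear} is the linear algebra behind Theorem A and Proposition 5.1 of \cite{Fox}. Removing an error one power of $\X_{I}$ at a time imitates the ambient harmonic extension of \cite{GJMS}. Ricci normalizations of torsion free connections on cones are studied in \cite{Armstrong} and \cite{Fox-radiant}. The passage between tractor and Cartan connections is that of \v{C}ap and A.~R. Gover, \cite{Cap-Gover}, who also related normality to ambient Ricci curvature in conformal geometry, \cite{Cap-Gover-Conformal}. The proofs assume only the Darboux theorem and basic facts about connections.

\section{Contact Projective Structures and Conical Connections}
\subsection{Preliminaries and Notation}
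A local section $s$ of $\amb$ gives a contact form $\theta = s^{\ast}\alpha$ and a fiber coordinate $t$, with $p = ts(\rho(p))$. Horizontal lifts are defined by $dt(\hat{Y}) = 0$. Omitting pullbacks,
\begin{equation}\label{local}
\alpha = t^{2}\theta, \qquad \X = t\partial_{t}, \qquad \Omega = 2t\,dt\wedge\theta + t^{2}d\theta.
\end{equation}
Hence $i(\X)\Omega = 2\alpha$, the hyperplane field $D = \ker\alpha$ is the $\Omega$-complement of $\X$, and $\rho_{\ast}$ identifies $(D/\R\X, \Omega)$ with $(H, t^{2}d\theta)$.

Capital indices are abstract indices on $\amb$ or $\V$. They are moved by $Y_{J} = Y^{I}\Omega_{IJ}$ and the inverse rule $Y^{I} = \Omega^{IJ}Y_{J}$, so that $Y_{Q}Z^{Q} = \Omega(Y, Z) = -Y^{Q}Z_{Q}$ and $\X_{I} = 2\alpha_{I}$. Brackets denote skew-symmetrization, and $B^{t}$ is the transpose of $B$. Contracting a cyclic sum shows that
\begin{equation}\label{cyclic}
C_{IJK} = -C_{JIK} \ \text{ and } \ C_{[IJK]} = 0 \quad\text{imply}\quad C_{Q}{}^{Q}{}_{K} = 2C_{QK}{}^{Q}.
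\end{equation}
The torsion of a connection is $\tau_{IJ}{}^{K}$. Its curvature $R(Y, Z) = [\nabla_{Y}, \nabla_{Z}] - \nabla_{[Y, Z]}$ is written $(R(Y, Z)W)^{L} = Y^{I}Z^{J}W^{K}R_{IJK}{}^{L}$, and has the two traces
\begin{equation}\label{traces}
\Ric_{JK} = R_{QJK}{}^{Q}, \qquad S_{KL} = \tfrac{1}{2}R_{Q}{}^{Q}{}_{KL}.
\end{equation}

A covariant tensor $C$ on $\amb$ has \textbf{degree} $d$ if $\delta_{r}^{\ast}C = r^{d}C$. It is \textbf{horizontal} if its contraction with $\X$ in any index is zero. An equation holds \textbf{on $D$} if it holds when all arguments lie in $D$. If $C_{IJK}$ is horizontal of degree $2$, then $C_{IJ}{}^{K}$ takes values in $D$ and induces a bilinear map $C^{H}:H \times H \to H$, which is zero exactly when $C_{IJK} = 0$ on $D$. The endomorphism $C(\,\cdot\,, Z)$ kills $\X$ and has image in $D$, so
\begin{equation}\label{sametrace}
\tr C(\,\cdot\,, Z) = \tr C^{H}(\,\cdot\,, \rho_{\ast}Z) \qquad \text{for } Z \in D.
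\end{equation}

If a connection $\nabla$ on $M$ represents a contact projective structure, differentiating $\theta(\dot{c}) = 0$ along contact geodesics gives $(\nabla_{v}\theta)(v) = 0$ for $v \in H$. So if each of two connections represents some such structure, their difference tensor $\Lambda$ satisfies $\Lambda(v, v) \in H$ for $v \in H$. The equation of unparameterized geodesics is $\dot{c}\wedge\nabla_{\dot{c}}\dot{c} = 0$, so the two structures agree if and only if
\begin{equation}\label{same}
\Lambda(v, v) \in \R v \qquad \text{for all } v \in H.
\end{equation}

\begin{lemma}\label{linear}
Let $(E, \omega)$ be a symplectic vector space of dimension $2n-2$, and let $q:E \to E$ be a homogeneous quadratic map. There is exactly one bilinear $a:E \times E \to E$ such that, for all $v$,
\[
a(v, \,\cdot\,) \in \mathfrak{sp}(E), \qquad \tr a(\,\cdot\,, v) = 0, \qquad a(v, v) - q(v) \in \R v.
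\]
It depends linearly on $q$.
\end{lemma}

\begin{proof}
The map sending $a \in E^{\ast}\otimes\mathfrak{sp}(E)$ to the quadratic map $a(v, v)$ is injective, because a trilinear form which is skew in its first two arguments and symmetric in its last two is zero. The dimensions agree, so it is bijective. A quadratic map $k$ with $k(v) \in \R v$ satisfies $v^{i}k^{j} = v^{j}k^{i}$, so $v^{i}$ divides $k^{i}$, and $k(v) = \omega(c, v)v$ for some $c \in E$. This $k$ is the image of $a_{c}(y, z) = \omega(c, z)y + \omega(y, z)c$, and $\tr a_{c}(\,\cdot\,, z) = (2n-1)\omega(c, z)$. Hence exactly one $a_{c}$ cancels the trace of the preimage of $q$.
\end{proof}

\subsection{Conical Connections}
Call a connection on $\amb$ \textbf{conical} if it satisfies (B1)--(B3), and \textbf{admissible} if in addition $\tau_{QJ}{}^{Q} = 0$. Given (B1), condition (B2) is equivalent to
\begin{equation}\label{radial}
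\nabla_{\X}Y = [\X, Y] + Y.
\end{equation}

\begin{lemma}\label{basic}
Let $\nabla$ be conical.
\begin{enumerate}
\item For any tensor $C$, with further indices suppressed, and any $B_{IJ}$ of degree $0$,
\begin{equation}\label{div}
\nabla_{Q}(\X_{J}C^{Q}) = C_{J} + \X_{J}\nabla_{Q}C^{Q}, \qquad \nabla_{Q}(\X^{Q}B_{IJ}) = (2n-2)B_{IJ}.
\end{equation}
\item $R_{IJKL} = R_{IJLK}$, $\X^{I}R_{IJKL} = 0$, and $\X^{K}R_{IJKL} = \tau_{IJL}$. The torsion is horizontal and $\tau_{[IJK]} = 0$.
\item $\Ric$ and $S$ have degree $0$, $S$ is symmetric, and $\Ric_{Q}{}^{Q} = 0$. If $\Ric = 0$, then $\nabla$ is admissible. If $\nabla$ is admissible, then $\Ric$ and $S$ are horizontal. If $\tau = 0$, then $S = \Ric$.
\item The connections $\bar{\nabla}_{Y}Z = \rho_{\ast}(\nabla_{\hat{Y}}\hat{Z})$ given by the local sections of $\amb$ all represent one contact projective structure, which $\nabla$ is also said to represent.
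\end{enumerate}
\end{lemma}

\begin{proof}
(1). By (B1) and (B3), $\nabla_{Q}\X_{J} = \Omega_{QJ}$ and $\nabla_{Q}\X^{Q} = 2n$. By \eqref{radial}, $\nabla_{\X}B = -2B$.

(2). The symmetry follows from (B3), and $R(Y, Z)\X = \tau(Y, Z)$ follows from (B1). If $Y$ and $Z$ are dilation invariant, so is $\nabla_{Y}Z$, and \eqref{radial} gives $R(\X, Y)Z = \nabla_{Y}Z - \nabla_{Y}Z = 0$. By (B3) the cyclic sum of $\Omega(\tau(Y, Z), W)$ is $d\Omega(Y, Z, W) = 0$. With (B2) this gives $\tau_{IJK}\X^{K} = 0$.

(3). The degrees follow from the invariance of $\nabla$, and the symmetry of $S$ from (2). The scalar $\Ric_{J}{}^{J} = R_{QJ}{}^{JQ}$ pairs skew indices with symmetric ones, so is zero. By (2) and \eqref{cyclic}, $\X^{J}\Ric_{JK} = 0$ and $\Ric_{JK}\X^{K} = S_{JK}\X^{K} = \tau_{QJ}{}^{Q}$. If $\tau = 0$, then $R_{[IJK]L} = 0$, and \eqref{cyclic} gives $S = \Ric$.

(4). Evaluating $\nabla\alpha = \frac{1}{2}\Omega$ on horizontal lifts gives
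\begin{equation}\label{killing}
\bar{\nabla}\theta = \tfrac{1}{2}d\theta.
\end{equation}
So $\theta(\dot{c})$ is constant along the geodesics of $\bar{\nabla}$, and those tangent to $H$ form a contact projective structure. Changing the section replaces $\hat{Y}$ by $\hat{Y} + \gamma(Y)\X$ for a one-form $\gamma$. This adds $\gamma(Y)Z + \gamma(Z)Y$ to $\bar{\nabla}_{Y}Z$, and \eqref{same} applies.
\end{proof}

\begin{proposition}\label{start}
Locally on $M$, each contact projective structure is represented by an admissible connection $\nabla$. Its admissible representatives are then exactly the connections $\nabla + \Lambda(U, B)$, with $\Lambda(U, B)$ as in \eqref{Lambda}, where $U$ and $B$ are horizontal of degree $0$, $U$ is symmetric, and $B_{Q}{}^{Q} = 0$.
\end{proposition}

\begin{proof}
Let $\nabla$ be conical. By (B1)--(B3), $\nabla + \Lambda$ is conical exactly when $\Lambda_{IJK}$ is horizontal of degree $2$ and symmetric in $JK$. In that case $\Lambda_{JQ}{}^{Q} = 0$, so $\tau_{QJ}{}^{Q}$ changes by $\Lambda_{QJ}{}^{Q}$. On $H \times H$, the connection $\bar{\nabla}$ changes by $\Lambda^{H}$.

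By the Darboux theorem and \eqref{local}, $(\amb, \alpha)$ is isomorphic, locally on $M$, to the bundle $\V\smallsetminus\{0\} \to \proj(\V)$ with the form $\frac{1}{2}\Omega(x, dx)$. The flat connection of $\V$ is admissible. Subtract its $\bar{\nabla}$ from a representative of the given structure, and restrict to the diagonal to get a quadratic map $q:H \to H$. Let $a$ be given by Lemma \ref{linear}, let $Y_{H}$ be the component of $\rho_{\ast}Y$ in $H$ along the Reeb field, and put
\[
\Lambda(Y, Z, W) = t^{2}d\theta(a(Y_{H}, Z_{H}), W_{H}).
\]
Then $\Lambda^{H} = a$. Since $\Lambda$ depends on $Z$ only through $Z_{H}$, \eqref{sametrace} gives $\Lambda_{QJ}{}^{Q} = 0$. By \eqref{same}, adding $\Lambda$ to the flat connection gives an admissible representative.

Suppose $\nabla$ and $\nabla + \Lambda$ are both admissible representatives. By \eqref{sametrace}, \eqref{same}, and Lemma \ref{linear} with $q = 0$, the map $\Lambda^{H}$ is zero, so $\Lambda = 0$ on $D$. The field $N = \frac{1}{2}t^{-2}\hat{T}$ satisfies $\X_{I}N^{I} = 1$. Put $U_{JK} = N^{I}\Lambda_{IJK}$. For each $Y$ the vector $Y - \Omega(\X, Y)N$ lies in $D$, so the symmetric form $Y^{I}(\Lambda_{IJK} - \X_{I}U_{JK})$ is zero on $D$. It is therefore the symmetric product of $\X_{J}$ with a unique covector. Thus $\Lambda = \Lambda(U, B)$ for some $B$. Both $U$ and $B$ have degree $0$, and contracting with $\X$ shows that they are horizontal. Finally $\Lambda(U, B)_{QJ}{}^{Q} = B_{Q}{}^{Q}\X_{J}$, so $B_{Q}{}^{Q} = 0$. The converse follows from this trace formula and $\Lambda(U, B)^{H} = 0$.
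\end{proof}

\subsection{Contact Torsion}
\begin{proof}[Proof of Theorem A]
The conditions force $\nabla^{\theta}$ to preserve $H$, and force
\begin{equation}\label{reeb}
\nabla^{\theta}T = 0, \qquad \nabla^{\theta}_{T}Z = [T, Z].
\end{equation}
Two solutions therefore differ by a trace free section of $H^{\ast}\otimes\mathfrak{sp}(H)$ satisfying \eqref{same}, which is zero by Lemma \ref{linear}.

Existence is now a local matter. Take an admissible representative $\nabla$ and a section with $s^{\ast}\alpha = \theta$. Define $\nabla^{\theta}$ by \eqref{reeb} and
\[
\nabla^{\theta}_{Y}Z = \bar{\nabla}_{Y}Z + \tfrac{1}{2}d\theta(Y, Z)T \qquad \text{for } Y, Z \in \Gamma(H).
\]
It has the same contact geodesics as $\bar{\nabla}$. It preserves $H$ by \eqref{killing}, so $\theta$ is parallel. The form $d\theta$ is parallel along $T$ because the Reeb flow preserves it. It is parallel along $H$ by (B3), since $\Omega(\nabla_{\hat{Y}}\hat{Z}, \hat{W}) = t^{2}d\theta(\nabla^{\theta}_{Y}Z, W)$ for $Y, Z, W \in \Gamma(H)$. Finally $i(T)\tau^{\theta} = 0$, and $\tau^{\theta} = \tau^{H} + d\theta\otimes T$ on $H \times H$, so $\tau^{\theta}$ is trace free by \eqref{sametrace}.
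\end{proof}

The last formula shows that the contact torsion equals $\tau^{H}$ for every admissible representative. In particular it is independent of $\theta$, and it is zero if and only if $\tau_{IJK} = 0$ on $D$.

\section{Ambient Connection}
\subsection{Variation of the Curvature Traces}
The next lemma contains all the curvature computation needed for Theorem B.

\begin{lemma}\label{variation}
Let $\nabla$, $U$, and $B$ be as in Proposition \ref{start}, and let $\Delta$ denote the change of a tensor when $\nabla$ is replaced by $\nabla + \Lambda(U, B)$.
\begin{enumerate}
\item On $D$, $\ \Delta\Ric = U + (2n-1)B$ and $\Delta S = (2n-2)U + B + B^{t}$.
\item If $U = 0$, then $\Delta\Ric(Y, Z) = (2n-1)B(Y, Z)$ for all $Y \in T\amb$ and $Z \in D$.
\item If $U = 0$ and $B_{IJ} = w_{I}\X_{J}$, then $\Delta\Ric = (4n-4)B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any difference tensor $\Lambda$,
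\[
\Delta R_{IJK}{}^{L} = \nabla_{I}\Lambda_{JK}{}^{L} - \nabla_{J}\Lambda_{IK}{}^{L} + \tau_{IJ}{}^{P}\Lambda_{PK}{}^{L} + \Lambda_{IP}{}^{L}\Lambda_{JK}{}^{P} - \Lambda_{JP}{}^{L}\Lambda_{IK}{}^{P}.
\]
Here $\Lambda_{QK}{}^{Q} = 0$, and $\tau_{Q}{}^{Q}{}_{K} = 0$ by \eqref{cyclic}. Hence
\begin{align*}
\Delta\Ric_{JK} &= \nabla_{Q}\Lambda_{JK}{}^{Q} + (\tau_{QJ}{}^{P} - \Lambda_{JQ}{}^{P})\Lambda_{PK}{}^{Q},\\
\Delta S_{KL} &= \nabla_{Q}\Lambda^{Q}{}_{KL} + \Lambda_{QPL}\Lambda^{Q}{}_{K}{}^{P}.
\end{align*}
In each product, the outer indices of the last factor are contracted with a horizontal tensor. Of the three terms of $\Lambda_{PKQ} = \X_{P}U_{KQ} + B_{PK}\X_{Q} + B_{PQ}\X_{K}$, only the third survives such a contraction. So both products are multiples of $\X_{K}$, and both are zero if $B_{PQ} = w_{P}\X_{Q}$. By \eqref{div},
\begin{align*}
\nabla_{Q}\Lambda_{JK}{}^{Q} &= U_{JK} + (2n-1)B_{JK} + \X_{J}\nabla_{Q}U_{K}{}^{Q} + \X_{K}\nabla_{Q}B_{J}{}^{Q},\\
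\nabla_{Q}\Lambda^{Q}{}_{KL} &= (2n-2)U_{KL} + B_{KL} + B_{LK} + \X_{K}\nabla_{Q}B^{Q}{}_{L} + \X_{L}\nabla_{Q}B^{Q}{}_{K}.
\end{align*}
This proves (1) and (2). In case (3), $\Lambda_{JK}{}^{Q} = 2B_{JK}\X^{Q}$, whose divergence is $(4n-4)B_{JK}$ by \eqref{div}.
\end{proof}

The combination $\Sigma = (2n-1)S - \Ric - \Ric^{t}$ is chosen to eliminate $B$ from (1):
\begin{equation}\label{sigma}
\Delta\Sigma = 2n(2n-3)U \qquad \text{on } D.
\end{equation}

\subsection{Construction of the Ambient Connection}
By Lemma \ref{basic}, conditions (B1)--(B6) say that the connection is an admissible representative, that $\Ric = 0$, and that $\Sigma = 0$ on $D$. It is enough to work locally on $M$, since uniqueness makes local solutions agree on overlaps.

\begin{proof}[Proof of Uniqueness in Theorem B]
By Proposition \ref{start}, two solutions differ by some $\Lambda(U, B)$. By \eqref{sigma}, $U = 0$ on $D$, so $U_{JK} = v_{J}\X_{K} + v_{K}\X_{J}$ with $v$ horizontal of degree $-2$. After adding $\X_{I}v_{J}$ to $B_{IJ}$ it may be assumed that $U = 0$. Now Lemma \ref{variation}(2) gives $B_{IJ} = w_{I}\X_{J}$, and Lemma \ref{variation}(3) gives $B = 0$.

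Functoriality follows. An isomorphism of square roots covering an equivalence of contact projective structures preserves $\alpha$ and $\X$. It therefore preserves (B1)--(B6), and so carries one ambient connection to the other.
\end{proof}

\begin{proof}[Proof of Existence in Theorem B]
Let $\nabla^{0}$ be any admissible representative. With superscripts showing to which connection a tensor belongs, put
\begin{equation}\label{steps}
\begin{aligned}
\nabla^{1} &= \nabla^{0} - \tfrac{1}{2n(2n-3)}\Lambda(\Sigma^{0}, 0),\\
\nabla^{2} &= \nabla^{1} - \tfrac{1}{2n-1}\Lambda(0, \Ric^{1}),\\
\hat{\nabla} &= \nabla^{2} - \tfrac{1}{4n-4}\Lambda(0, \Ric^{2}).
\end{aligned}
\end{equation}
Each is an admissible representative, by Lemma \ref{basic}(3) and Proposition \ref{start}. By \eqref{sigma}, the first step makes $\Sigma$ zero on $D$, and the other two keep it so. By Lemma \ref{variation}(2), $\Ric^{2}(Y, Z) = 0$ for $Z \in D$, which means that $\Ric^{2}_{IJ} = w_{I}\X_{J}$ for some $w$. By Lemma \ref{variation}(3), $\hat{\nabla}$ is Ricci flat.
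\end{proof}

\begin{proof}[Proof of the Remaining Claims of Theorem B]
Suppose the contact torsion is zero, so that $\hat{\tau} = 0$ on $D$. Since $\hat{\tau}_{[IJK]} = 0$, subtracting $\frac{1}{3}(\hat{\tau}_{IJK} + \hat{\tau}_{IKJ})$ from $\hat{\nabla}$ gives a torsion free conical connection $\nabla$. The subtracted tensor is zero on $D$, so $\nabla$ represents the same structure, and $\hat{\nabla} = \nabla + \Lambda(U, B)$.

A completely symmetric tensor of the form \eqref{Lambda} can be absorbed into $\nabla$ without creating torsion. Absorbing $\Lambda(U, U)$, assume $U = 0$. The tensor $S - \Ric$ is zero on $D$ for both connections, so Lemma \ref{variation}(1) gives $(2n-1)B = B + B^{t}$ on $D$. Thus $B$ is symmetric on $D$, and then $(2n-3)B = 0$ on $D$. Hence $B_{IJ} = \X_{I}v_{J} + w_{I}\X_{J}$, with $v$ and $w$ horizontal of degree $-2$. The part $\X_{I}v_{J} + \frac{1}{2}v_{I}\X_{J}$ contributes a completely symmetric tensor to $\Lambda(0, B)$. Absorbing it too, assume $B_{IJ} = w_{I}\X_{J}$. By Lemma \ref{variation}(3), $(4 - 4n)B$ is the Ricci tensor of $\nabla$, which is symmetric by Lemma \ref{basic}(3). So $w_{I}$ is a multiple of $\X_{I}$, the tensor $\Lambda(0, B)$ is completely symmetric, and $\hat{\tau} = 0$.

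Conversely, a torsion free connection satisfying (B1), (B3), and (B4) is conical and has $S = \Ric = 0$. It is therefore the ambient connection of the structure it represents, and the contact torsion $\tau^{H}$ of that structure is zero. By the symmetries of $R_{IJKL}$, each of its traces is a multiple of $\Ric$ or of $S$, so is zero.
\end{proof}

\begin{remark}\label{invariance}
Dilation invariance enters the proof in \cite{Fox} where the unknown coefficients of $\hat{\nabla}$ are taken to be tensors on $M$. It does not follow from (B1)--(B6). Add $f\X_{I}\X_{J}\X^{K}$ to the flat connection of $\V\smallsetminus\{0\}$, where the function $f$ has degree $d$. The result is torsion free, satisfies (B1)--(B3), and gives the same connections $\bar{\nabla}$. It has $S_{JK} = \Ric_{JK} = (2n + d + 2)f\X_{J}\X_{K}$, so it satisfies all six conditions whenever $d = -2n-2$.
\end{remark}

\section{Canonical Cartan Connection}\label{cartansection}
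\subsection{Tractor Connections and Cartan Connections}
Let $\xi \in \V$ span the line fixed by $P$. Let $\g$ and $\p$ be the Lie algebras of $G$ and $P$, and put $\f = \{h \in \g: \Omega(\xi, h\xi) = 0\}$.

The \textbf{tractor bundle} $\T \to M$ is the quotient of $T\amb$ by the action $r^{-1}(\delta_{r})_{\ast}$ of $\R^{\times}$. Thus $T_{p}\amb = \T_{\rho(p)}$, and $\Omega$ descends to $\T$. Under this identification $\X_{rp} = r\X_{p}$, so the vectors $\X_{p}$ are the nonzero elements of a line subbundle $\ell \subset \T$. The bundle $\G$ consists of the symplectic isomorphisms $u:\V \to \T_{x}$ with $u\xi \in \ell$. Each $u$ lies over the unique $p \in \amb$ for which $u\xi = \X_{p}$, and is regarded as a frame of $T_{p}\amb$.

A \textbf{Cartan connection} is a $P$-equivariant $\g$-valued one-form $\eta$ on $\G$ which reproduces the generators of the $P$ action and is an isomorphism on each tangent space. The forms with the first two properties are the restrictions to $\G$ of the principal connections on the symplectic frame bundle $\G\times_{P}G$. They therefore correspond bijectively to the connections on $\T$ preserving $\Omega$. Sections of $\T$ are the vector fields $Y$ on $\amb$ with $\delta_{r}^{\ast}Y = r^{-1}Y$, and \eqref{radial} says that these are parallel along the fibers. So, by pullback, the same forms correspond bijectively to the invariant connections $\nabla$ on $\amb$ satisfying (B3) and \eqref{radial}. This $\nabla$ is the connection \textbf{induced} by $\eta$ on $T\amb$. Along a curve $u$ in $\G$, lying over a curve $p$ in $\amb$, the correspondence reads
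\begin{equation}\label{dictionary}
\nabla_{\dot{p}}(uv) = u\,\eta(\dot{u})v \quad \text{for } v \in \V, \qquad \text{and in particular} \qquad \nabla_{\dot{p}}\X = u\,\eta(\dot{u})\xi.
\end{equation}
As for any connection form, $K = d\eta + \eta\wedge\eta$ satisfies $K(\dot{u}_{1}, \dot{u}_{2}) = u^{-1}R(\dot{p}_{1}, \dot{p}_{2})u$. The \textbf{curvature function} $\kappa:\G \to \Lambda^{2}(\g/\p)^{\ast}\otimes\g$ is $\kappa(h_{1}, h_{2}) = K(\eta^{-1}h_{1}, \eta^{-1}h_{2})$. Identify $\g/\p$ with $\V/\R\xi$ by $h \mapsto h\xi$. The values of $\kappa$ are then tensors $\kappa_{IJKL}$ on $\V$, skew in $IJ$ and symmetric in $KL$, with $\xi^{I}\kappa_{IJKL} = 0$.

The following notions are those of \cite{Fox}. A Cartan connection is \textbf{regular} if $\kappa(\f, \f) \subset \f$. It is \textbf{compatible} if it is regular and $\Omega(\xi, \eta\xi)$ is a positive multiple of the pullback of a positive contact form. To \textbf{develop} a curve in $M$, lift it to a curve $u$ in $\G$, solve $b^{-1}\dot{b} = \eta(\dot{u})$ in $G$, and take the curve $[b\xi]$ in $\proj(\V)$, which is well defined up to the action of $G$. The connection \textbf{induces} a contact projective structure if the contact geodesics are the paths tangent to $H$ which develop into projectivized isotropic planes.

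Two Cartan connections are \textbf{isomorphic} if they differ by a change of gauge $u \mapsto gu$, where $g$ is a symplectic automorphism of $\T$ preserving $\ell$. This replaces $\nabla$ by $g^{-1}\circ\nabla\circ g$. It does not alter compatibility, developments, or the set of values of $\kappa$.

\begin{lemma}\label{conicalcartan}
The form $\eta$ corresponding to a conical connection $\nabla$ is a compatible Cartan connection. It induces the structure represented by $\nabla$, and $\kappa(u)$ is the tensor $R_{IJKL}$ read in the frame $u$.
\end{lemma}

\begin{proof}
By (B1) and \eqref{dictionary}, $u\,\eta(\dot{u})\xi = \dot{p}$. If $\eta(\dot{u}) = 0$, then $\dot{u}$ is therefore vertical, hence zero. Since $\dim\G = \dim\g$, the form $\eta$ is a Cartan connection. The same formula identifies $\kappa$ with $R$, and gives $\Omega(\xi, \eta(\dot{u})\xi) = 2\alpha(\dot{p})$. By Lemma \ref{basic}(2), $\kappa$ takes its values in $\Lambda^{2}(\g/\p)^{\ast}\otimes\f$. So $\eta$ is compatible.

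Given an immersed curve $c$ in $M$, choose $u$ over $p = s\circ c$ for a local section $s$. By \eqref{dictionary} the frame $ub^{-1}$ is parallel along $p$. In this frame $\X$ has components $y = b\xi$, so $\dot{p} = \nabla_{\dot{p}}\X$ and $\nabla_{\dot{p}}\dot{p}$ have components $\dot{y}$ and $\ddot{y}$. The vectors $y$ and $\dot{y}$ are independent. Hence $y$ stays in a fixed plane exactly when $\nabla_{\dot{p}}\dot{p}$ lies in the span of $\X$ and $\dot{p}$, that is, when $\bar{\nabla}_{\dot{c}}\dot{c} \in \R\dot{c}$. The plane is isotropic exactly when $\alpha(\dot{p}) = 0$.
\end{proof}

\begin{lemma}\label{gauge}
If a compatible Cartan connection has $\f$-valued curvature, then it is isomorphic to one which induces a conical connection.
\end{lemma}

\begin{proof}
Let $\nabla$ be the induced connection. The hypothesis on the curvature says that $\Omega(\X, R(\,\cdot\,, \,\cdot\,)\X) = 0$. By \eqref{dictionary} and compatibility, $\Omega(\X, \nabla\X)$ is a positive multiple of $\alpha$. Both forms have degree $2$, so $\Omega(\X, \nabla\X) = 2f^{-2}\alpha$ for a positive function $f$ on $M$. Put $Z = f\X$ and $g = \nabla Z$. Then $\Omega(Z, \nabla Z) = 2\alpha$, and the exterior derivative of this equation is
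\[
2\Omega(gY_{1}, gY_{2}) + \Omega(Z, R(Y_{1}, Y_{2})Z) = 2\Omega(Y_{1}, Y_{2}).
\]
The curvature term is zero, so $g$ is symplectic. It is dilation invariant, and $g\X = Z$ by \eqref{radial}, so it is a change of gauge. The new connection satisfies (B3) and \eqref{radial}, and $g^{-1}\nabla(g\X) = g^{-1}\nabla Z = \Id$. Hence it is conical.
\end{proof}

\subsection{Algebraic Description of the Normalizations}
For $\kappa \in \Lambda^{2}(\g/\p)^{\ast}\otimes\g$, put $\tau_{IJL} = \xi^{K}\kappa_{IJKL}$, and define $\Ric$ and $S$ by \eqref{traces} with $\kappa$ in place of $R$.

\begin{definition}\label{Kdef}
$\K$ is the space of those $\kappa$ for which
\[
\tau_{[IJK]} = 0, \qquad \Ric = 0, \qquad S = 0 \ \text{ on } \xi^{\perp}.
\]
\end{definition}
\noindent
An element of $P$ acts on $\g/\p = \V/\R\xi$ by a scalar multiple of its standard action. The three equations involve only $\Omega$ and the line $\R\xi$, so $\K$ is a $P$-submodule. Contracting the first equation with $\xi$ gives $\tau_{IJK}\xi^{K} = 0$, so elements of $\K$ are $\f$-valued.

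This is the module of Definition 4.1 of \cite{Fox}. To see it, take a basis $v_{\infty} = \xi$, $v_{i}$, $v_{0}$ of $\V$, where $\Omega(v_{\infty}, v_{0}) = 1$ and the $v_{i}$ are $\Omega$-orthogonal to $v_{\infty}$ and $v_{0}$. Fox requires $\kappa$ to be $\f$-valued, and names its entries by
\[
\kappa(v_{i}, v_{j}) = \begin{pmatrix} a_{ij} & c_{ijq} & e_{ij}\\ b_{ij}{}^{p} & d_{ijq}{}^{p} & c_{ij}{}^{p}\\ 0 & -b_{ijq} & -a_{ij}\end{pmatrix}, \qquad
\kappa(v_{0}, v_{i}) = \begin{pmatrix} a_{i} & c_{iq} & e_{i}\\ b_{i}{}^{p} & d_{iq}{}^{p} & c_{i}{}^{p}\\ 0 & -b_{iq} & -a_{i}\end{pmatrix}.
\]
For such $\kappa$, the components in Definition \ref{Kdef} which are not automatically zero are
\begin{align*}
3\tau_{[ijk]} &= 3b_{[ijk]}, & 3\tau_{[ij0]} &= a_{ij} + 2b_{[ij]},\\
\Ric_{i\infty} &= b_{pi}{}^{p}, & \Ric_{ij} &= -d_{ipj}{}^{p} - b_{ij}, & \Ric_{i0} &= c_{pi}{}^{p} - a_{i},\\
\Ric_{0\infty} &= -b_{p}{}^{p}, & \Ric_{0j} &= -d_{p}{}^{p}{}_{j}, & \Ric_{00} &= -c_{p}{}^{p},\\
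2S_{\infty i} &= b_{p}{}^{p}{}_{i}, & 2S_{ij} &= d_{p}{}^{p}{}_{ij}.
\end{align*}
Fox's other ten conditions are the vanishing of these ten expressions. (The relation $a_{ij} = -2b_{[ij]}$ is the one in the matrix to which his definition refers; its restatement inside the definition omits the factor $2$.)

Let $\p^{+} \subset \g$ be the annihilator of $\p$ for the form $\frac{1}{2}\tr(h_{1}h_{2})$, so that $\p^{+} = (\g/\p)^{\ast}$. A Cartan connection is \textbf{normal} if $\partial^{\ast}\kappa = 0$, where $\partial^{\ast}:\Lambda^{2}\p^{+}\otimes\g \to \p^{+}\otimes\g$ is Kostant's codifferential (see \cite{Cap-Slovak} or \cite{Cap-Zadnik}),
\[
\partial^{\ast}(Z\wedge W\otimes h) = W\otimes[h, Z] - Z\otimes[h, W] - [Z, W]\otimes h.
\]

\begin{lemma}\label{normal}
For every $\kappa \in \Lambda^{2}(\g/\p)^{\ast}\otimes\g$,
\begin{equation}\label{codiff}
-(\partial^{\ast}\kappa)_{IJK} = \tau_{IJK} + \tau_{IKJ} + \xi_{I}S_{JK} + \Ric_{IJ}\xi_{K} + \Ric_{IK}\xi_{J}.
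\end{equation}
\end{lemma}

\begin{proof}
Write $y\cdot z$ for the element $y_{J}z_{K} + z_{J}y_{K}$ of $\g$, so that $[h, y\cdot z] = hy\cdot z + y\cdot hz$. Since $\frac{1}{2}\tr((z\cdot\xi)h) = \Omega(z, h\xi)$, the space $\p^{+}$ consists of the $z\cdot\xi$ with $z \in \xi^{\perp}$, and $z\cdot\xi$ corresponds to the covector $z_{I}$. For $z, w \in \xi^{\perp}$, $[z\cdot\xi, w\cdot\xi] = \Omega(z, w)\,\xi\cdot\xi$. By linearity, assume $\kappa_{IJKL} = (z_{I}w_{J} - w_{I}z_{J})h_{KL}$. Then
\[
-\partial^{\ast}\kappa = z\otimes(w\cdot h\xi + hw\cdot\xi) - w\otimes(z\cdot h\xi + hz\cdot\xi) + \Omega(z, w)\,\xi\otimes h.
\]
This is \eqref{codiff}, because $\tau_{IJK} = (z_{I}w_{J} - w_{I}z_{J})(h\xi)_{K}$, $\Ric_{IJ} = z_{I}(hw)_{J} - w_{I}(hz)_{J}$, and $S = \Omega(z, w)h$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\hat{\eta}$ be the unique form inducing the ambient connection. By Lemma \ref{conicalcartan} it is a compatible Cartan connection, so is regular, and it induces the given structure. Its curvature lies in $\K$ by Lemma \ref{basic}(2), (B4), and (B5). Connections isomorphic to $\hat{\eta}$ share these properties.

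Conversely, let $\eta$ be compatible, induce the given structure, and have curvature in $\K$. By Lemma \ref{gauge}, after a change of gauge it induces a conical connection. By Lemma \ref{conicalcartan} and Definition \ref{Kdef}, that connection satisfies (B4)--(B6). By Theorem B it is $\hat{\nabla}$, so $\eta$ is isomorphic to $\hat{\eta}$.

If the contact torsion is zero, then the tensors $\tau$, $\Ric$, and $S$ of $\hat{\nabla}$ are zero by Theorem B, and $\hat{\eta}$ is normal by \eqref{codiff}. If $\hat{\eta}$ is normal, restricting \eqref{codiff} to $\xi^{\perp}$ shows that $\hat{\tau}_{IJK}$ is completely skew on $D$. Since $\hat{\tau}_{[IJK]} = 0$, it is zero on $D$, and so the contact torsion is zero.
\end{proof}

\end{document}
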